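\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
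\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Primitive quotients of finite global dimension]{Classification of primitive quotients of semisimple enveloping algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the global dimension of every primitive quotient of the enveloping algebra of a complex semisimple Lie algebra.
It is finite exactly when the infinitesimal character is regular and the ideal is the smallest one with its $\tau$-invariant.\\
\textit{Mathematics Subject Classification $2020$:} 17B35, 16E10, 17B10.\\
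\textit{Key Words and Phrases:} Primitive ideal; Global dimension; Category $\cO$.
\end{abstract}
\maketitle

\section{introduction}\label{section:intro}
Let $\g$ be a complex semisimple Lie algebra, $U$ its enveloping algebra, and $I$ a primitive ideal of $U$.
The ring $U/I$ is noetherian, so its left and right global dimensions have a common value $\gldim U/I$.
The center of $U$ acts on $U/I$ by an infinitesimal character $\lambda$.
We write $U_\lambda$ for the quotient of $U$ by the minimal primitive ideal with this infinitesimal character.

For $\g=\mathfrak{sl}(2,\C)$, the ring $U_\lambda$ has global dimension $1$, $2$ or $\infty$, depending on $\lambda$ (see J.~T.~Stafford \cite{Sta82}).
For general $\g$, T.~J.~Hodges and S.~P.~Smith \cite{HS85} proved that $\gldim U_\lambda$ is finite when $\lambda$ is regular.
Its value is then the injective dimension, which had been found by T.~Levasseur (see the introduction of \cite{HS85}).
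A.~Joseph and J.~T.~Stafford \cite{JS84} proved that $\gldim U_\lambda$ is infinite when $\lambda$ is singular.

These theorems concern minimal primitive ideals, and finiteness of the global dimension passes neither to a factor ring nor back from it.
Some other primitive quotients are known to have finite global dimension because they have a geometric model.
Examples are rings of twisted differential operators on partial flag varieties in the range of the localization theorem \cite{BB81}, and the even part of a Weyl algebra.
For a general primitive ideal no such model is available, and one is left with the following problem.
\begin{prob}
Which primitive quotients of $U$ have finite global dimension, and what is its value?
\end{prob}
Theorem \ref{main-thm} solves it for all $\g$ and all $\lambda$.
Let $\Delta^+$ be the set of positive roots, $\Delta_\lambda^+$ the subset of integral ones, and $S_\lambda$ the set of simple reflections of the integral Weyl group.
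For regular $\lambda$, each subset $T\subset S_\lambda$ gives a primitive ideal $I_T$, the smallest one with $\tau$-invariant $T$ (see Definition \ref{df:IT}).
Let $n_T$ be the number of reflections in the group generated by $T$.
The answer is displayed in Table \ref{answer}.

\begin{table}[ht]
\caption{The global dimension of a primitive quotient $U/I$}
\label{answer}
\begin{tabular}{ccc}\toprule
$\lambda$&$I$&$\gldim U/I$\\\midrule
regular&$I_T$ $(T\subset S_\lambda)$&$|\Delta^+|+|\Delta_\lambda^+|-2n_T$\\
regular&any other&$\infty$\\
singular&any&$\infty$\\\bottomrule
\end{tabular}
\end{table}

Thus the theorem of Joseph and Stafford holds for every primitive ideal, while that of Hodges and Smith holds for exactly $2^{|S_\lambda|}$ of them.
For instance, two of the ten primitive quotients of $U(\mathfrak{sl}(4,\C))$ with trivial infinitesimal character have infinite global dimension.
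A simple quotient of $U$ has finite global dimension if and only if $\lambda$ is regular (Corollary \ref{simple}).
For the Joseph ideal this happens precisely in the types which are not simply laced.
We also determine the global dimension of the rings of differential operators on determinantal varieties and on quadric cones (Corollary \ref{diff-op}).

There is related work on category $\cO$.
V.~Mazorchuk and C.~Stroppel \cite{MS08} attached to each Kazhdan--Lusztig right cell a Serre subcategory of the principal block, generalizing the parabolic subcategories.
K.~Coulembier and V.~Mazorchuk \cite[Proposition 16]{CM17} showed that such a category can have infinite global dimension.
Corollary \ref{cells} says that this is so for all of them except the parabolic ones.
They also found that projective dimensions in a parabolic category and in $\cO$ differ by a constant \cite[Theorem 8]{CM17}.
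Theorem \ref{main-thm}(3) contains a formula of this kind for arbitrary $U/I_T$-modules.

The proof has three parts.
In Section \ref{section:trace} we let the center of $U$ act on $F\otimes U/I$ for a finite-dimensional module $F$.
For singular $\lambda$ we obtain a nilpotent matrix with nonzero trace, which a theorem of H.~Lenzing \cite{Len69} forbids in finite global dimension.
The trace formula used there is due to B.~Kostant \cite{Kos75} and J.~Bernstein \cite{Ber90}; traces over $U_\lambda$ for singular $\lambda$ were studied by P.~Polo \cite{Pol95}.
In Section \ref{section:criterion} we show, for regular $\lambda$, that finite global dimension turns the character of a certain highest weight module into an integer-valued positive definite function on the integral Weyl group.
This forces $I=I_T$.
In Section \ref{section:classification} we treat $U/I_T$ by means of the Hochschild classes which deform the infinitesimal character.
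They split a complex in the way that a Lefschetz class does in P.~Deligne's degeneration criterion \cite{Del68}.
This argument does not require $T$ to come from a Levi subalgebra of $\g$.

{\it Notation}: Ideals are two-sided. We write $\pd$ for projective dimension and $\GK$ for Gelfand--Kirillov dimension.

\section{preliminaries}\label{section:preliminaries}
This section defines the ideals $I_T$ and collects the known results that we use.

Fix a Cartan subalgebra $\h$ of $\g$, with roots $\Delta\supset\Delta^+$, Weyl group $W$, and half sum of positive roots $\rho$.
Let $M(\lambda)$ be the Verma module of highest weight $\lambda-\rho$, and $L(\lambda)$ its simple quotient.
We identify the center $Z$ of $U$ with the $W$-invariant polynomials on $\h^*$, so that $z\in Z$ acts on $M(\lambda)$ by $z(\lambda)$.
Put $\m_\lambda:=\{z\in Z\mid z(\lambda)=0\}$.
Then $\Ann M(\lambda)=U\m_\lambda$ and $U_\lambda=U/U\m_\lambda$.
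An ideal \emph{has infinitesimal character $\lambda$} if it is proper and contains $\m_\lambda$.
We always choose $\lambda$ in its $W$-orbit so that
\[
\re\langle\lambda,\alpha^\vee\rangle\ge0\qquad(\alpha\in\Delta^+).
\]
Then $\Ann L(\lambda)$ is the unique maximal ideal containing $\m_\lambda$, and every prime ideal containing $\m_\lambda$ is primitive (see \cite{Jan83}).
We call $\lambda$ \emph{regular} if $\langle\lambda,\alpha^\vee\rangle\neq0$ for all roots $\alpha$, and \emph{singular} otherwise.
The projection to generalized infinitesimal character $\mu$ is denoted by $\pr_\mu$.

Let $\Delta_\lambda:=\{\alpha\in\Delta\mid\langle\lambda,\alpha^\vee\rangle\in\Z\}$ and $\Delta_\lambda^+:=\Delta_\lambda\cap\Delta^+$.
We write $(W_\lambda,S_\lambda)$ for the corresponding Coxeter system, with identity $e$, length $\ell$ and Bruhat order $\le$.
For $T\subset S_\lambda$, let $W_T$ be the subgroup generated by $T$.

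\begin{df}\label{df:IT}
For regular $\lambda$ and $T\subset S_\lambda$, put
\[
M_T:=M(\lambda)\Big/\sum_{s\in T}M(s\lambda),\qquad I_T:=\Ann M_T.
\]
\end{df}

\begin{df}
Let $A=U/I$ be a quotient of $U$.
We denote by $\cH(A)$ the category of finitely generated $U$-bimodules $X$ such that $XI=0$ and the adjoint action of $\g$ on $X$ is locally finite with weights in $\Z\Delta$.
\end{df}

Let $\mathcal{F}$ be the class of finite-dimensional $\g$-modules with weights in $\Z\Delta$.
For $F\in\mathcal{F}$ and $X\in\cH(A)$, we let $\g$ act on $F\otimes X$ diagonally on the left and through $X$ on the right.
Morphisms $F\otimes A\to X$ are the same as maps $F\to X$ which are equivariant for the adjoint action.
Hence the bimodules $F\otimes A$ are projective in $\cH(A)$, and every object is a quotient of one of them.

Below, $\Ext_A$ is taken in the category of right $A$-modules.
For $X,Y\in\cH(A)$, an element $x\in\g$ acts on $\Ext^k_A(X,Y)$ by the commutator with left multiplication by $x$.

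\begin{lem}\label{invariants}
For $X,Y\in\cH(A)$, the $\g$-module $\Ext_A^k(X,Y)$ is a sum of modules in $\mathcal{F}$, and the forgetful functor induces an isomorphism
\[
\Ext^k_{\cH(A)}(X,Y)\cong\Ext^k_A(X,Y)^\g.
\]
In particular, $\gldim\cH(A)\le\gldim A$.
\end{lem}
\begin{proof}
A resolution of $X$ by bimodules $F_i\otimes A$ is also a free resolution of the right $A$-module $X$.
The $\g$-modules $\Hom_A(F_i\otimes A,Y)=F_i^*\otimes Y$ are sums of modules in $\mathcal{F}$, and their invariants are the bimodule maps.
Taking invariants is exact on such modules.
\end{proof}

In the rest of this section $\lambda$ is regular.

\begin{fact}[{\cite[Theorem 5.9]{BG80}}]\label{BG}
The functor $\Phi(X):=X\otimes_UM(\lambda)$ is an equivalence from $\cH(U_\lambda)$ to the category of modules in $\cO$ with weights in $\lambda-\rho+\Z\Delta$.
\end{fact}

In particular, $I\mapsto IM(\lambda)$ is a bijection from the ideals containing $\m_\lambda$ to the submodules of $M(\lambda)$.
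Hence $I=\Ann(M(\lambda)/IM(\lambda))$ for these ideals, and $\Phi(U/I_T)=M_T$.
Also $I\supset I_T$ if and only if $T$ lies in $\{s\in S_\lambda\mid I\supset I_{\{s\}}\}$, which is our convention for the $\tau$-invariant of $I$.

Let $\cO_\lambda$ be the direct summand of the target of $\Phi$ cut out by $\pr_\lambda$.
Its simple objects are the $L(w\lambda)$ with $w\in W_\lambda$.
For $s=s_\alpha\in S_\lambda$, choose an integral weight $\nu_s$ such that $\mu_s:=\lambda+\nu_s$ is zero on $\alpha^\vee$ and positive on the other coroots of $\Delta_\lambda^+$.
Let $F_s$ be the simple finite-dimensional module with extremal weight $\nu_s$.
The wall-crossing functor on $\cO_\lambda$ is
$\theta_s:=\pr_\lambda(F_s^*\otimes\pr_{\mu_s}(F_s\otimes-))$.
The letter $\theta$ will stand for a product of such functors, possibly empty.

\begin{fact}\label{O}
\begin{enumerate}
\item {\rm(\cite[Kapitel 2]{Jan79})}
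The only weight $\nu$ of $F_s$ with $\lambda+\nu\in W\mu_s$ is $\nu_s$.
Moreover, $\pr_{\mu_s}(F_s\otimes M(w\lambda))\cong M(w\mu_s)$ for $w\in W_\lambda$.
\item {\rm(\cite{BG80})}
Each $\theta_s$ is exact and self-adjoint, and commutes with the contragredient duality.
For $F\in\mathcal{F}$, the functor $\pr_\lambda(F\otimes-)$ on $\cO_\lambda$ is a summand of a finite sum of functors $\theta$.
The projective objects of $\cO_\lambda$ are the summands of finite sums of modules $\theta M(\lambda)$.
\item {\rm(\cite[Struktursatz, Theorems 10 and 11]{Soe90})}
Let $\g'$ be a semisimple Lie algebra with root system $\Delta_\lambda$.
There is an equivalence from $\cO_\lambda$ to the principal block of $\g'$ which matches the simple and Verma modules with the same label in $W_\lambda$ and intertwines the functors $\theta_s$.
\item {\rm(\cite{Soe90,BGS96,Str03})}
The category $\cO_\lambda$ is equivalent to $B\text{-}\mathrm{mod}$ for a finite-dimensional graded algebra $B=\bigoplus_{k\ge0}B_k$, which is generated by $B_0=\bigoplus_{w\in W_\lambda}\C e_w$ and $B_1$.
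Here $e_w$ is the primitive idempotent belonging to $L(w\lambda)$.
If a module $X$ admits a grading, then so does $\theta_sX$.
\item {\rm(see \cite[Chapters 3, 7 and 8]{Hum08})}
Identify the Grothendieck group of $\cO_\lambda$ with $\Z W_\lambda$ by $[M(w\lambda)]=w$, and let $(\cdot,\cdot)$ be the form for which $W_\lambda$ is orthonormal.
Then $[\theta_sX]=[X](1+s)$, and $\dim\Hom(P,X)=([P],[X])$ for projective $P$.
Furthermore, $(w,[L(x\lambda)])\neq0$ whenever $x\le w$.
\end{enumerate}
\end{fact}
In (3), the projective objects on both sides are identified with the same modules over the coinvariant algebra $C$ of $W_\lambda$, and $\theta_s$ becomes $C\otimes_{C^s}-$.
The last assertion of (5) follows from the Kazhdan--Lusztig character formula, since the polynomials in it have constant term one and nonnegative coefficients.

Let $\cO_\lambda^T$ be the Serre subcategory generated by the $L(w\lambda)$ with $sw>w$ for all $s\in T$.
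Under Fact \ref{O}(3) it becomes the principal block of a parabolic category of $\g'$, and $M_T$ becomes the generalized Verma module induced from the trivial module.
In particular, $M_{S_\lambda}=L(\lambda)$.

\begin{fact}[{see \cite[Chapter 9]{Hum08}}]\label{parabolic}
The category $\cO_\lambda^T$ is preserved by the $\theta_s$ and has finite global dimension.
The largest quotient of $M(\lambda)$ in $\cO^T_\lambda$ is $M_T$, and $[M_T]=\sum_{w\in W_T}(-1)^{\ell(w)}w$.
For $X\in\cO_\lambda^T$ and $s\in T$ one has $s[X]=-[X]$.
Finally, $M_T$ embeds in $\theta L$ for some $\theta$ and some simple $L\in\cO_\lambda^T$.
\end{fact}
For the last assertion, take for $L$ the generalized Verma module with the longest label, which is simple.
The one with label $x$ embeds in $\theta_s$ of the one with label $xs>x$, and we iterate this along a reduced expression.

\begin{df}
A nonzero full subcategory $\cC$ of $\cO_\lambda$ is called \emph{stable} if it is closed under subquotients, finite direct sums and all $\theta_s$.
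We write $Q_\cC X$ for the largest quotient of $X$ in $\cC$, and put $N_\cC:=Q_\cC M(\lambda)$.
\end{df}

The functor $Q_\cC$ is left adjoint to the inclusion.
Since $\theta_s$ is self-adjoint and preserves $\cC$, we have
\begin{equation}\label{commute}
Q_\cC\,\theta M(\lambda)\cong\theta N_\cC .
\end{equation}
By Fact \ref{O}(2), $\cC$ therefore consists of the quotients of finite sums of modules $\theta N_\cC$.
So $N_\cC$ is nonzero and determines $\cC$.

For an ideal $I$ with infinitesimal character $\lambda$, let $\cO_\lambda(I)$ consist of the objects of $\cO_\lambda$ which come from $\cH(U/I)$ under $\Phi$.
This is a stable subcategory, equivalent to a direct summand of $\cH(U/I)$, and $N_{\cO_\lambda(I)}=M(\lambda)/IM(\lambda)$.
Consequently
\begin{equation}\label{dictionary}
\cO_\lambda(I)=\cO_\lambda^T\quad\Longleftrightarrow\quad I=I_T.
\end{equation}

\section{traces of central elements}\label{section:trace}
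In this section we exclude singular infinitesimal characters.
No assumption on the ideal is needed for this.

\begin{prop}\label{singular}
If an ideal $I$ has singular infinitesimal character, then $\gldim U/I=\infty$.
\end{prop}

The proof rests on Fact \ref{Lenzing} and Lemma \ref{trace}.

\begin{fact}[\cite{Len69}]\label{Lenzing}
Let $A$ be a noetherian ring of finite global dimension.
The trace of any nilpotent square matrix over $A$ lies in the additive subgroup $[A,A]$ generated by commutators.
\end{fact}
Indeed, the trace with values in $A/[A,A]$ extends additively to endomorphisms of modules with a finite projective resolution, and a nilpotent endomorphism is zero on the successive quotients of the images of its powers.

For a finite-dimensional $\g$-module $F$, let $\delta_F\colon U\to\End(F)\otimes U$ be the homomorphism with $\delta_F(x)=x\otimes1+1\otimes x$ for $x\in\g$.
Thus $u\in U$ acts on any $F\otimes M$ by the matrix $\delta_F(u)$.
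For $z\in Z$, the trace $t_F(z):=(\tr\otimes1)\delta_F(z)$ is $\g$-invariant, so it lies in $Z$.
Put $D(\zeta):=\prod_{\alpha\in\Delta^+}\langle\zeta,\alpha^\vee\rangle$.

\begin{lem}[\cite{Kos75,Ber90}]\label{trace}
For $z\in Z$ and $\zeta\in\h^*$,
\[
D(\zeta)\,t_F(z)(\zeta)=\sum_\nu\dim F_\nu\cdot(Dz)(\zeta+\nu),
\]
where $F_\nu$ is the $\nu$-weight space of $F$.
\end{lem}
\begin{proof}
If $\zeta$ is dominant integral and far from the walls, then $F\otimes L(\zeta)$ is the sum of the $L(\zeta+\nu)$ with multiplicities $\dim F_\nu$.
Taking the trace of $z$ and using Weyl's dimension formula gives the identity for these $\zeta$.
They are Zariski dense, and both sides are polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{singular}]
Let $\lambda$ be the infinitesimal character, $W^0$ its stabilizer in $W$, and $F$ the simple module of highest weight $2\rho$.
Put $\mu:=\lambda+2\rho$. The real part of $\mu$ is regular.

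We claim that a weight $\nu$ of $F$ satisfies $\lambda+\nu\in W\mu$ only if $\nu=2w\rho$ with $w\in W^0$.
Suppose $\lambda+\nu=w'\mu$.
For an invariant inner product we have $\|\re\lambda+\nu\|=\|\re\lambda+2\rho\|$, while
\[
\|\nu\|\le\|2\rho\|,\qquad(\re\lambda,\nu)\le(\re\lambda,2\rho).
\]
So both are equalities.
The first gives $\nu=2w\rho$ for some $w\in W$.
The second then shows that $w$ fixes $\re\lambda$, because $\re\lambda-w^{-1}\re\lambda$ is a nonnegative combination of positive roots and is orthogonal to $\rho$.
Now $w'\re\mu=w\re\mu$, whence $w'=w$ and $w\lambda=\lambda$. This proves the claim.

Let $D_0(\zeta)$ be the lowest nonzero homogeneous term of $D(\lambda+\zeta)$, and $m$ its degree.
We have $m\ge1$ because $\lambda$ is singular, and $D_0(w\zeta)=\sgn(w)D_0(\zeta)$ for $w\in W^0$.
The stabilizer of $\mu$ is trivial and $D(\mu)\neq0$.
By interpolation followed by summation over $W$, we can therefore find $z\in Z$ which satisfies
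\[
(Dz)(\mu+\zeta)=D_0(\zeta)+O(|\zeta|^{m+1})
\]
and vanishes to order $m+1$ at $\lambda+\nu$ for each weight $\nu$ of $F$ with $\lambda+\nu\notin W\mu$.
Modulo terms of degree greater than $m$ in $\zeta$, Lemma \ref{trace} and the claim give
\begin{align*}
D_0(\zeta)\,t_F(z)(\lambda)&\equiv\sum_{w\in W^0}(Dz)(w\mu+\zeta)\\
&=\sum_{w\in W^0}\sgn(w)(Dz)(\mu+w^{-1}\zeta)\equiv|W^0|\,D_0(\zeta).
\end{align*}
Hence $t_F(z)(\lambda)=|W^0|$.

Since $m\ge1$, the polynomial $z$ vanishes at $\lambda+\nu$ for every weight $\nu$ of $F$.
The module $F\otimes M(\lambda)$ has a finite filtration with quotients $M(\lambda+\nu)$, so a power of $z$ kills it.
As $\Ann M(\lambda)\subset I$, the image of $\delta_F(z)$ is a nilpotent matrix over $A:=U/I$, and its trace is $|W^0|\cdot1$.
The identity $[ab,c]=[a,bc]+[b,ca]$ shows that $[A,A]=[\g,A]$.
This subspace does not contain $1$, because the adjoint action on $A$ is semisimple.
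Fact \ref{Lenzing} now gives $\gldim A=\infty$.
\end{proof}

The same formula produces central elements which will be needed in Section \ref{section:classification}.

\begin{lem}\label{central}
Let $\lambda$ be regular and $T\subset S_\lambda$.
There are elements $z_s\in\m_\lambda\cap I_T^2$ $(s\in T)$ which are linearly independent modulo $\m_\lambda^2$.
\end{lem}
\begin{proof}
Let $s=s_\alpha\in T$.
By Fact \ref{O}(1), the exact functor $\pr_{\mu_s}(F_s\otimes-)$ sends both $M(s\lambda)$ and $M(\lambda)$ to $M(\mu_s)$.
It therefore kills $M_T$.
Choose $z\in Z$ with $z(\mu_s)=1$ and $z(\lambda+\nu)=0$ for all weights $\nu\neq\nu_s$ of $F_s$.
After replacing $z$ by a power, we may assume that $z$ kills $F_s\otimes M_T$.
Then the entries of $\delta_{F_s}(z)$ lie in $I_T$, so $z_s:=t_{F_s}(z^2)$ lies in $I_T^2$.
By Lemma \ref{trace},
\[
D(\lambda+\zeta)\,z_s(\lambda+\zeta)=(Dz^2)(\mu_s+\zeta)+O(|\zeta|^2)=c\,\langle\zeta,\alpha^\vee\rangle+O(|\zeta|^2)
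\]
with $c\neq0$.
Thus $z_s\in\m_\lambda$, and its differential at $\lambda$ is a nonzero multiple of $\alpha^\vee$.
These coroots are linearly independent.
\end{proof}

\section{criterion for parabolicity}\label{section:criterion}
Let $\lambda$ be regular, and identify $\cO_\lambda$ with $B\text{-}\mathrm{mod}$ as in Fact \ref{O}(4).
A stable subcategory $\cC$ equals $(B/\cI_\cC)\text{-}\mathrm{mod}$, where $\cI_\cC$ is the intersection of the annihilators in $B$ of its objects.
In this section we prove the following criterion and check its hypotheses for $\cO_\lambda(I)$.

\begin{prop}\label{criterion}
Let $\cC$ be a stable subcategory of $\cO_\lambda$.
Assume that $\cI_\cC$ is a graded ideal and that $\cC$ is closed under the contragredient duality.
If $\cC$ has finite global dimension, then $\cC=\cO_\lambda^T$ for some $T\subset S_\lambda$.
\end{prop}

Write $\bar B:=B/\cI_\cC$ and $\Sigma:=\{w\in W_\lambda\mid L(w\lambda)\in\cC\}$.

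\begin{lem}\label{positive}
Under the hypotheses of Proposition $\ref{criterion}$, including finite global dimension, the matrix $(\dim e_x\bar Be_y)_{x,y\in\Sigma}$ is symmetric and positive definite.
\end{lem}
\begin{proof}
Consider the graded Cartan matrix
\[
C(v):=\Big(\sum_{k\ge0}\dim(e_x\bar B_ke_y)\,v^k\Big)_{x,y\in\Sigma}.
\]
The duality fixes every simple module and $\bar B$ is basic, so $\bar B$ has an antiautomorphism fixing each $e_x$.
It preserves the $k$-th power of the radical, which is $\bar B_{\ge k}$ because $\bar B$ is generated in degrees $0$ and $1$.
Hence $C(v)$ is symmetric.

The minimal graded projective resolutions of the simple modules are finite, and they provide an inverse of $C(v)$ over $\Z[v]$.
As $C(0)$ is the identity matrix, $\det C(v)=1$; this observation is due to G.~V.~Wilson \cite{Wil83}.
Thus $C(v)$ $(0\le v\le1)$ is a path of nonsingular real symmetric matrices starting at the identity.
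No eigenvalue changes sign along it, so $C(1)$ is positive definite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $N:=N_\cC$ and $a=\sum_wa_ww:=[N]\in\Z W_\lambda$.
Since $N$ is a nonzero quotient of $M(\lambda)$, we have $a_e=1$.
By (\ref{commute}) and Fact \ref{O}(5), the equality
\begin{equation}\label{class}
[Q_\cC P]=a[P]
\end{equation}
holds for $P=\theta M(\lambda)$.
The classes of these modules span $\Z W_\lambda$, and the classes of the indecomposable projectives form a basis of it.
By additivity, (\ref{class}) holds for all projective $P$.
Every $X\in\cC$ has a finite resolution by modules $Q_\cC P$, so
\begin{equation}\label{in-ideal}
[X]\in a\,\Z W_\lambda\qquad(X\in\cC).
\end{equation}

Define a bilinear form on $\R W_\lambda$ by $\beta(h,h'):=(h,ah')$.
By (\ref{class}),
\[
\beta([Be_x],[Be_y])=\dim\Hom(Be_x,\bar Be_y)=\dim e_x\bar Be_y,
\]
which is zero unless $x,y\in\Sigma$.
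Lemma \ref{positive} shows that $\beta$ is symmetric and positive semidefinite.
In the basis $W_\lambda$ it is given by $\beta(x,y)=a_{xy^{-1}}$.

Let $w\in W_\lambda$ with $a_w\neq0$.
Then
\[
0\le\beta(w-a_we,\,w-a_we)=1-a_w^2 .
\]
Since $a_w$ is a nonzero integer, equality holds, and $w-a_we$ lies in the radical of $\beta$.
In other words, it is orthogonal to $a\,\R W_\lambda$ with respect to $(\cdot,\cdot)$.
By (\ref{in-ideal}),
\begin{equation}\label{relation}
(w,[X])=a_w\,(e,[X])\qquad(X\in\cC).
\end{equation}

Put $T:=\{s\in S_\lambda\mid L(s\lambda)\notin\cC\}$.
For $s\in S_\lambda\setminus T$, apply (\ref{relation}) to $X=L(s\lambda)$.
The right side is zero, so $s\not\le w$ by Fact \ref{O}(5).
As this holds for all $s\notin T$, we get $w\in W_T$.
Hence $a$ is supported on $W_T$.

For $s\in T$, the module $N$ has no composition factor $L(s\lambda)$, so the image of $M(s\lambda)$ in $N$ is zero.
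Thus $N$ is a quotient of $M_T$, and $sa=-a$ for $s\in T$ by Fact \ref{parabolic}.
It follows that $a=\sum_{w\in W_T}(-1)^{\ell(w)}w=[M_T]$.
Therefore $N=M_T$ and $\cC=\cO_\lambda^T$.
\end{proof}

\begin{lem}\label{graded}
Let $I$ be a semiprime ideal with infinitesimal character $\lambda$, and $\cC:=\cO_\lambda(I)$.
Then $\cI_\cC$ is graded and $\cC$ is closed under the contragredient duality.
\end{lem}
\begin{proof}
The bimodule $A:=U/I$ has finite length by Fact \ref{BG}.
Let $X$ be its socle.
The ideal $\{b\in A\mid Xb=0\}$ is zero, for otherwise it would contain a minimal nonzero ideal, whose square would vanish.
Choose a finite-dimensional subspace $F\subset X$, stable under the adjoint action, with $X=AF$.
Then
\[
A\longrightarrow\Hom_\C(F,X)=F^*\otimes X,\qquad b\longmapsto(f\mapsto fb)
\]
is injective.
It is a bimodule map, since $fxb=xfb-[x,f]b$ for $x\in\g$.

Applying $\Phi$, we embed $N_\cC$ in $\pr_\lambda(F^*\otimes L)$, where $L:=\Phi(X)\in\cC$ is semisimple.
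By Fact \ref{O}(2) and (\ref{commute}), $\cC$ consists exactly of the subquotients of finite sums of modules $\theta L$.
These modules are self-dual, so $\cC$ is closed under the duality.
They admit gradings by Fact \ref{O}(4), so $\cI_\cC=\bigcap_\theta\Ann_B(\theta L)$ is graded.
\end{proof}

\section{classification}\label{section:classification}
We keep the notation of Section \ref{section:preliminaries}.
The classification holds for all semiprime ideals with an infinitesimal character, and in particular for all primitive ideals.

\begin{thm}\label{main-thm}
Let $\g$ be a complex semisimple Lie algebra and $I$ an ideal of $U$ with infinitesimal character $\lambda$.
\begin{enumerate}
\item If $\lambda$ is singular, then $\gldim U/I=\infty$.
\item If $\lambda$ is regular and $I$ is semiprime, then $\gldim U/I$ is finite if and only if $I=I_T$ for some $T\subset S_\lambda$.
\item If $\lambda$ is regular, then the ideals $I_T$ $(T\subset S_\lambda)$ are primitive and pairwise distinct, and
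\[
\gldim U/I_T=|\Delta^+|+|\Delta_\lambda^+|-2n_T.
\]
Moreover, every nonzero right $U/I_T$-module $N$ satisfies
\begin{equation}\label{pd-formula}
\pd_{U/I_T}N=\pd_UN-\rank\g-2n_T.
\end{equation}
\end{enumerate}
\end{thm}

Part (1) is Proposition \ref{singular}.
Suppose that $\lambda$ is regular, $I$ is semiprime and $\gldim U/I$ is finite.
Then $\cO_\lambda(I)$ has finite global dimension by Lemma \ref{invariants}.
Lemma \ref{graded}, Proposition \ref{criterion} and (\ref{dictionary}) give $I=I_T$ for some $T$.
It remains to prove (3), which also contains the converse in (2).

The first assertion of (3) is well known; here is a short argument.
The $I_T$ are distinct because the classes $[M_T]$ are.
Take $L$ as in Fact \ref{parabolic}, and let $I'$ be the right annihilator of the simple bimodule corresponding to $L$ under $\Phi$.
This ideal is prime, hence primitive, and it contains $I_T$ by (\ref{dictionary}).
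The stable category $\cO_\lambda(I')$ contains $L$ and therefore $M_T=\Phi(U/I_T)$.
So $I'=I_T$.

From now on we fix a regular $\lambda$ and $T\subset S_\lambda$, and put
\[
R:=U_\lambda,\qquad A:=U/I_T,\qquad n:=n_T.
\]
Modules over $R$ and $A$ are right modules unless stated otherwise.
The main step is the following comparison.

\begin{prop}\label{summand}
For all $A$-modules $N,M$ and all $k\ge0$, the space $\Ext_A^k(N,M)$ is isomorphic to a direct summand of $\Ext_R^{k+2n}(N,M)$.
\end{prop}

We prepare three lemmas. By Fact \ref{BG} and Lemma \ref{invariants}, there are isomorphisms of graded algebras
\[
E:=\Ext^*_{\cO_\lambda}(M_T,M_T)\cong\Ext^*_{\cH(R)}(A,A)\cong\Ext_R^*(A,A)^\g.
\]

\begin{lem}\label{Ext-algebra}
\begin{enumerate}
\item The algebra $E$ is generated by $E^2$, and $\dim E^2=|T|$, $\dim E^{2n}=1$.
\item The module $M_T$ has projective dimension at most $2n$ in $\cO_\lambda$.
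\item For $Y\in\cO_\lambda^T$, the Yoneda product $\Hom(M_T,Y)\otimes E\to\Ext^*_{\cO_\lambda}(M_T,Y)$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
By Fact \ref{O}(3) we may work in the principal block of $\g'$.
Let $\mathfrak{p}=\mathfrak{l}+\mathfrak{u}$ be the standard parabolic subalgebra of $\g'$ given by $T$, and $\mathfrak{z}$ the center of $\mathfrak{l}$.
Let $\cO'$ be the principal block of $[\mathfrak{l},\mathfrak{l}]$, with $\mathfrak{z}+\mathfrak{u}$ acting by zero on its objects.
Consider the exact functors
\[
\Ind X:=U(\g')\otimes_{U(\mathfrak{p})}X,\qquad\Res Y:=Y^{\mathfrak{z}}.
\]
All weights of a module $Y$ in the principal block are sums of negative roots, so $\mathfrak{u}$ kills $\Res Y$.
The functor $\Res$ sends a Verma module to a Verma module in $\cO'$ or to zero, and thus takes values in $\cO'$.
It is right adjoint to $\Ind$, and $\Res\Ind$ is the identity.
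Hence $\Res$ induces isomorphisms
\[
\Ext^*(\Ind X,Y)\cong\Ext^*_{\cO'}(X,\Res Y)
\]
compatible with Yoneda products.

We have $M_T=\Ind\C$.
If $Y$ lies in the parabolic category, then $\Res Y$ is finite-dimensional, so it is a sum of copies of $\C$. This proves (3).
The global dimension of $\cO'$ is $2n$ \cite{BGG76}, which gives (2).
Finally, $\Ext^*_{\cO'}(\C,\C)$ is the cohomology ring of the flag variety of $\mathfrak{l}$ \cite{Soe90,BGS96}, that is, the coinvariant algebra of $W_T$ with generators in degree two. This gives (1).
\end{proof}

Let $\HH^*(R):=\Ext^*_{R\otimes R^{\mathrm{op}}}(R,R)$ be the Hochschild cohomology.
Tensoring with an $R$-module $M$ defines an algebra homomorphism
\[
\HH^*(R)\to\Ext^*_R(M,M),\qquad\eta\mapsto\eta_M.
\]
It satisfies $f\circ\eta_M=\eta_{M'}\circ f$ for every $R$-linear map $f\colon M\to M'$.
In particular, $\eta_A$ commutes with left multiplications, so $\eta_A\in E$.

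\begin{lem}\label{surjective}
The map $\HH^*(R)\to E$, $\eta\mapsto\eta_A$, is surjective.
\end{lem}
\begin{proof}
By Lemma \ref{Ext-algebra}(1), it suffices to show that the image of $\HH^2(R)$ has dimension at least $|T|$.
Write $\m:=\m_\lambda$.
Since $U$ is free over $Z$ by Kostant's theorem, $U/U\m^2$ is a square-zero extension of $R$ by $R\otimes\m/\m^2$.
Pushing it out along a linear form $\phi$ on $\m/\m^2$ gives an algebra $R_\phi=R\oplus R\varepsilon$.
Here $\varepsilon$ is central, $\varepsilon^2=0$, and the product of $b,b'\in R$ is $bb'+c_\phi(b,b')\varepsilon$ for a normalized Hochschild cocycle $c_\phi$.
The class $\xi_\phi\in\HH^2(R)$ of $c_\phi$ is linear in $\phi$.
The natural homomorphism $U\to R_\phi$ sends $z\in\m$ to $\phi(z)\varepsilon$.

Suppose $(\xi_\phi)_A=0$.
In terms of the normalized bar resolution, this means that there is a bilinear map $d\colon A\times R\to A$ with $d(y,1)=0$ and
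\[
y\,c_\phi(b,b')=d(y,b)b'-d(y,bb')+d(yb,b')\qquad(y\in A,\ b,b'\in R).
\]
Then $y*b:=yb+d(y,b)\varepsilon$ extends $\varepsilon$-linearly to an $R_\phi$-module structure on $A\oplus A\varepsilon$.
As a $U$-module this is an extension of $A$ by $A$, so $I_T^2$ kills it.
The element $z_s$ of Lemma \ref{central} acts on it as $\phi(z_s)\varepsilon$.
Hence $\phi(z_s)=0$ for all $s\in T$.
These are $|T|$ independent conditions on $\phi$, so the linear map $\phi\mapsto(\xi_\phi)_A$ has rank at least $|T|$.
\end{proof}

Fix $\eta\in\HH^{2n}(R)$ such that $\eta_A$ spans $E^{2n}$.
By Lemma \ref{Ext-algebra}(2), $A$ has a projective resolution of length at most $2n$ in $\cH(R)$.
Its terms are finitely generated projective $R$-modules, so
\begin{equation}\label{pdA}
\pd_RA\le2n.
\end{equation}

\begin{lem}\label{Lefschetz}
For every $A$-module $M$, the map
\[
M=\Hom_R(A,M)\longrightarrow\Ext_R^{2n}(A,M),\qquad f\longmapsto f\circ\eta_A=\eta_M\circ f
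\]
is bijective.
\end{lem}
\begin{proof}
The map is natural in $M$.
In view of the resolution just mentioned, both sides are right exact and commute with direct sums.
So we may assume $M=A$.
The map is then $\g$-equivariant.
By Lemma \ref{invariants}, it is enough to show that it becomes bijective after we tensor with any $F\in\mathcal{F}$ and take invariants.
Put $Y:=\pr_\lambda(F\otimes M_T)\in\cO_\lambda^T$. Then
\[
(F\otimes\Ext_R^k(A,A))^\g=\Ext_R^k(A,F\otimes A)^\g\cong\Ext^k_{\cO_\lambda}(M_T,Y).
\]
Our map becomes the Yoneda product with a generator of $E^{2n}$, which is bijective by Lemma \ref{Ext-algebra}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{summand}]
Consider $K:=\RHom_R(A,M)$ as an object of the derived category $D(A)$ of $A$-modules.
By (\ref{pdA}), its cohomology lies in degrees $0,\dots,2n$, and $H^0(K)=M$.
Applying $\RHom_R(A,-)$ to $\eta_M\colon M\to M[2n]$ gives a morphism $K\to K[2n]$ in $D(A)$.
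With the two truncation morphisms we obtain
\[
M\longrightarrow K\longrightarrow K[2n]\longrightarrow H^{2n}(K).
\]
The composite is the map of Lemma \ref{Lefschetz}, so it is an isomorphism.
Thus $M$ is a direct summand of $K[2n]$ in $D(A)$.
The assertion follows from the adjunction
\[
\Hom_{D(A)}(N,K[2n+k])\cong\Ext_R^{2n+k}(N,M).\qedhere
\]
\end{proof}

To obtain the exact value we use the following known results.

\begin{fact}\label{dimension}
Let $\lambda$ be regular and $d_\lambda:=|\Delta^+|-|\Delta_\lambda^+|$.
\begin{enumerate}
\item {\rm(\cite[Theorem 3.9]{HS85})} The ring $U_\lambda$ has finite global dimension.
\item {\rm(\cite[Chapter 2]{Bjo79})} Let $N$ be a nonzero finitely generated $U$-module.
Then $\GK\Ext_U^k(N,U)\le\dim\g-k$ for all $k$, and $\Ext_U^k(N,U)\neq0$ for $k=\dim\g-\GK N$.
\item {\rm(\cite[Theorem 9.11]{KL00}, \cite[Kapitel 9, 10]{Jan83})}
Every nonzero finitely generated left $U_\lambda$-module $N$ satisfies
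\[
2\GK N\ge\GK(U/\Ann L(\lambda))=2\GK L(\lambda)=2d_\lambda.
\]
\end{enumerate}
\end{fact}

\begin{proof}[End of the proof of Theorem \ref{main-thm}]
Let $N$ be a nonzero $A$-module.
Proposition \ref{summand} gives $\pd_AN+2n\le\pd_RN$, and the right side is finite by Fact \ref{dimension}(1).
The reverse inequality follows from (\ref{pdA}) and the general bound $\pd_RN\le\pd_AN+\pd_RA$ \cite[Theorem 4.3.1]{Wei94}.
The ring $R$ is the quotient of $U$ by a central regular sequence of length $\rank\g$.
As $\pd_RN$ is finite, repeated use of \cite[Theorem 4.3.3]{Wei94} gives $\pd_UN=\pd_RN+\rank\g$.
This proves (\ref{pd-formula}).

Now let $N$ be finitely generated, and put $p:=\pd_UN$.
Then $\Ext_U^p(N,U)$ is a nonzero finitely generated left module killed by $\m_\lambda$.
Fact \ref{dimension}(2) and (3) give $p\le\dim\g-d_\lambda$.

This bound is attained.
Turn $L(\lambda)$ into a right module by the Chevalley antiautomorphism, which fixes $Z$ pointwise.
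Its annihilator is the unique maximal ideal containing $\m_\lambda$, so it is an $A$-module.
It has Gelfand--Kirillov dimension $d_\lambda$, so Fact \ref{dimension}(2) gives $p\ge\dim\g-d_\lambda$ for this module.

Global dimension can be computed on finitely generated modules. Hence
\[
\gldim A=\dim\g-d_\lambda-\rank\g-2n=|\Delta^+|+|\Delta_\lambda^+|-2n.\qedhere
\]
\end{proof}

\begin{rem}
Semiprimeness was used only in Lemma \ref{graded}.
We make no assertion about ideals with regular infinitesimal character which are not semiprime.
\end{rem}

\section{Corollaries}
We conclude with some consequences of the classification.
The first is the case $T=S_\lambda$, where $I_T=\Ann L(\lambda)$.

\begin{cor}\label{simple}
Let $I$ be a maximal ideal of $U$ with infinitesimal character $\lambda$.
Then $\gldim U/I=\frac12\GK U/I$ if $\lambda$ is regular, and $\gldim U/I=\infty$ otherwise.
\end{cor}
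\begin{proof}
Combine Theorem \ref{main-thm}, the equality $n_{S_\lambda}=|\Delta_\lambda^+|$ and Fact \ref{dimension}(3).
\end{proof}

Let $\g$ be simple and not of type $A$.
The Joseph ideal $J_0$ is maximal, and $\GK U/J_0$ is the dimension of the minimal nilpotent orbit \cite{Jos76}.
Table \ref{Joseph} lists its infinitesimal character, taken from \cite{Jos76}, and the value given by Corollary \ref{simple}.
The fundamental weights $\omega_i$ are numbered as in Bourbaki.

\begin{table}[ht]
\caption{The global dimension of $U/J_0$}
\label{Joseph}
\begin{tabular}{ccc}\toprule
type&$\lambda$&$\gldim U/J_0$\\\midrule
$B_r$ $(r\ge3)$&$\rho-\frac12\omega_{r-2}-\frac12\omega_{r-1}$&$2r-2$\\[2pt]
$C_r$ $(r\ge2)$&$\rho-\frac12\omega_r$&$r$\\[2pt]
$D_r$ $(r\ge4)$&$\rho-\omega_{r-2}$&$\infty$\\[2pt]
$E_6,E_7,E_8$&$\rho-\omega_4$&$\infty$\\[2pt]
$F_4$&$\rho-\frac12\omega_1-\frac12\omega_2$&$8$\\[2pt]
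$G_2$&$\rho-\frac23\omega_2$&$3$\\\bottomrule
\end{tabular}
\end{table}

We write $\mathcal{D}(X)$ for the ring of differential operators on a complex affine variety $X$.

\begin{cor}\label{diff-op}
Let $X$ be one of the following varieties:
\begin{enumerate}
\item[(a)] the $p\times q$ matrices of rank at most $k$, where $1\le k<\min(p,q)$;
\item[(b)] the symmetric $r\times r$ matrices of rank at most $k$, where $1\le k<r$;
\item[(c)] the skew-symmetric $r\times r$ matrices of rank at most $2k$, where $2\le2k\le r-2$;
\item[(d)] the zero set of a nondegenerate quadratic form on $\C^m$, where $m\ge5$.
\end{enumerate}
Then $\gldim\mathcal{D}(X)=\dim X$ in case {\rm(b)} with $k=1$ and in case {\rm(d)} with $m$ odd.
In all other cases $\gldim\mathcal{D}(X)=\infty$.
\end{cor}
\begin{proof}
In case (d), $\mathcal{D}(X)\cong U(\mathfrak{so}(m+2,\C))/J_0$ by \cite{LSS88}, and Table \ref{Joseph} applies.

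In cases (a), (b), (c), T.~Levasseur and J.~T.~Stafford \cite{LS89} proved that $\mathcal{D}(X)$ is a simple quotient of the enveloping algebra of $\mathfrak{sl}(p+q,\C)$, $\mathfrak{sp}(2r,\C)$, $\mathfrak{so}(2r,\C)$ respectively.
The coordinate ring of $X$ is a highest weight module of highest weight $-k\omega_p$, $-\frac k2\omega_r$, $-2k\omega_r$ respectively.
In case (a), $\rho-k\omega_p$ vanishes on the coroot of any root of height $k$ which involves the $p$-th simple root.
In case (c), the infinitesimal character $(r-1-k,\dots,1-k,-k)$ has both $1$ and $-1$ as entries.
So both are singular.
In case (b) it is $(r-\frac k2,\dots,1-\frac k2)$.
For $k\ge2$ this has the entry $0$ or the two entries $\pm\frac12$, so it is singular.
For $k=1$ it is the entry of type $C_r$ in Table \ref{Joseph}, and $\dim X=r$.
\end{proof}

\begin{cor}\label{smooth}
A primitive quotient $A$ of $U$ with finite global dimension is homologically smooth: it has a finite resolution by finitely generated projective $A$-bimodules.
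\end{cor}
\begin{proof}
The Chevalley antiautomorphism shows that $A^{\mathrm{op}}$ is also a primitive quotient of finite global dimension.
By Theorem \ref{main-thm}(2), $A=U/I_T$ and $A^{\mathrm{op}}\cong U/I_{T'}$ for some $T$ and $T'$.
Then $A\otimes A^{\mathrm{op}}$ is the quotient of $U(\g\oplus\g)$ by $I_{T\sqcup T'}$.
It is noetherian, and has finite global dimension by Theorem \ref{main-thm}(3).
\end{proof}

The last corollary applies in particular to the categories attached to right cells in \cite{MS08}.

\begin{cor}\label{cells}
Let $\lambda$ be regular.
A nonzero Serre subcategory of $\cO_\lambda$ which is preserved by the wall-crossing functors has finite global dimension if and only if it is $\cO_\lambda^T$ for some $T\subset S_\lambda$.
\end{cor}
\begin{proof}
Such a subcategory $\cC$ is closed under the duality.
The ideal $\cI_\cC$ is generated by some of the idempotents $e_w$, so it is graded.
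Now apply Proposition \ref{criterion} and Fact \ref{parabolic}.
\end{proof}

\end{document}
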